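\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}:}

\begin{document}
\openup 1\jot

\centerline{On the Uniqueness of the Schwarzschild--de Sitter Solution}
\centerline{in Curvature-Quadratic Gravity}

\vspace{.6in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\underline{Abstract}}
\medskip

Static spherically symmetric solutions bounded by two smooth horizons are
studied for the action density $(-g)^{1/2}[R_{ik}^2+bR^2]$. It is proved that
the Schwarzschild--de Sitter and Nariai metrics are the only such solutions if
and only if $-\frac12<b<-\frac13$. A corresponding sharp criterion holds when
Einstein and cosmological terms are added. The construction also gives
non-Einstein critical metrics on $S^2\times S^2$ for every $b>-\frac13$ other
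than $b=\frac14$. Their number tends to infinity with $b$.

\vfill\eject

In [1] Federbush studied the action
\begin{equation}\label{action}
\int d^4x\,(-g)^{1/2}\left[R^{ik}R_{ik}+bR^2\right]
\end{equation}
on metrics $d^2(r)[-c(r)dt^2+dr^2/c(r)+r^2d\Omega]$. The conformal case
$b=-\frac13$ had been solved in [2]. For general $b$ he found five explicit
solutions, and a seven parameter perturbation series about flat space,
convergent on finite intervals. Here we ask the global question: for which $b$
does regularity at the horizons force a solution to be an Einstein metric?

With $x=1/r$, $\phi=rd$ and $H=c/r^2$ the metric becomes
\begin{equation}\label{metric}
ds^2=\phi^2(x)\Big[-H(x)dt^2+\frac{dx^2}{H(x)}+d\Omega\Big].
\end{equation}
We identify solutions related by constant rescalings of $\phi$, or by affine
changes of $x$ with the matching rescalings of $H$ and $t$. A {\it two-horizon
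solution} is a solution for which $H$ and $\phi$ are smooth on a closed interval
$[x_-,x_+]$, with $\phi>0$, $H(x_\pm)=0$, and $H>0$ in the interior. A horizon is
{\it simple} if $H'\ne0$ there. We do not assume this. By Birkhoff's theorem the
two-horizon Einstein metrics are
\begin{align}
\phi&=1/x,& H&=x^2-2Mx^3-\Lambda/3,\qquad M>0,\quad 0<9M^2\Lambda<1,\label{sds}\\
\phi&=1,& H&=1-x^2.\label{nariai}
\end{align}
These are the Schwarzschild--de Sitter and Nariai metrics. They are solutions
for every $b$.

Most work since [1] includes an Einstein term in the action. Nelson [3] proposed
a no-hair theorem. L\"u, Perkins, Pope and Stelle [4] confirmed the part that
makes $R$ constant. They showed that the argument for the trace-free Ricci tensor
fails, with or without a cosmological constant, and they found asymptotically
flat non-Schwarzschild black holes numerically. A computer assisted existence
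proof is given in [5]. The work closest to ours is that of \v Svarc, Podolsk\'y,
Pravda and Pravdov\'a [6], [7], continued in [8]. For constant $R$ they reduce
the equations for \eqref{metric} to a short autonomous system and solve it by
power series about one horizon. Their evidence that the resulting non-Einstein
black holes have a second horizon comes from truncated series and numerical
integration. In Riemannian signature, Gursky and Viaclovsky proved local rigidity
theorems near Einstein metrics [9], including the product metric on
$S^2\times S^2$. They also constructed critical metrics on connected sums for
certain values of $b$ [10].

Our result is the following. It involves no smallness assumption.

\head{Theorem} {\it Every two-horizon solution for the action \eqref{action} is
one of \eqref{sds}, \eqref{nariai} if and only if $-\frac12<b<-\frac13$.}

\medskip
At $b=-\frac13$ uniqueness fails because $\phi$ is arbitrary. For the other
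values of $b$ we prove these more detailed statements.

\head{case 1} If $-\frac12<b<-\frac13$, there are only \eqref{sds} and
\eqref{nariai}.

\head{case 2} If $b=-\frac12$, the only further two-horizon solutions are the
products $dS_2\times S^2$ with unequal radii. (That these are solutions is known;
see [7], [8].)

\head{case 3} If $b<-\frac12$ or $b=\frac14$, there is a continuum of
non-Einstein two-horizon solutions with $\phi'\ne0$ on $[x_-,x_+]$. Each is a
black hole inside a cosmological horizon.

\head{case 4} If $-\frac13<b<\frac14$, there is a non-Einstein two-horizon
solution which is even in $x$, with $\phi$ decreasing in $|x|$. It describes two
equal black holes at opposite ends of a closed universe.

\head{case 5} Let $b_j=(2j^2+j-2)/4$ for $j\ge1$, so that
$b_1=\frac14$, $b_2=2$, and so on. If $b>b_j$, there are at least $j$ non-Einstein
even two-horizon solutions. For each $i=0,\dots,j-1$ there is one on which
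$R^x_x-R^t_t$ has exactly $2i$ zeros between the horizons. The one with $i=0$ is
a wormhole joining two cosmological horizons.

\medskip
The solutions of cases 3--5 have simple horizons and constant $R>0$. There are
two consequences.

\head{Corollary 1} {\it For the Lagrangian
$\gamma(R-2\Lambda)+\beta R^2-\alpha C_{iklm}C^{iklm}$, with $\gamma,\Lambda>0$,
$\beta\ge0$ and $\alpha\neq0$, all two-horizon solutions are Einstein if and only
if} $8\Lambda(\alpha-3\beta)>3\gamma$.

\medskip
In this range, therefore, no non-Einstein member of the family of [6] has a
static region bounded by two smooth horizons.

\head{Corollary 2} {\it For every $b>-\frac13$, $b\ne\frac14$, the functional
$\int(|Ric|^2+bR^2)\,dV$ has a smooth non-Einstein Riemannian critical metric on
$S^2\times S^2$, with $R>0$ and symmetry $SO(2)\times SO(3)$. For $b>b_j$ it has
at least $j$ of them.}

\medskip
Uniqueness will follow from a sign property of the Ricci tensor and one integral
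identity. The existence proofs borrow two ideas. One is to branch off an Einstein
metric at a static zero mode, as in [11]; the related monopole instability of
\eqref{sds} was found numerically in [12]. The other is to shoot while counting
zeros, as B\"ohm did for Einstein metrics [13].

\head{The field equations}
Put $k=6b+2$ and assume $k\ne0$. The interval in the Theorem is $-1<k<0$. For
\eqref{metric} one has $C_{iklm}C^{iklm}=w^2/(3\phi^4)$ and $R=S/\phi^2$ (see
[6]), where
\begin{equation}\label{wS}
w=2-H'',\qquad S=w-6(H\phi')'/\phi .
\end{equation}
Up to the Gauss--Bonnet term, \eqref{action} is thus a multiple of
$\int(w^2+kS^2)dx$. Now regard $H,\phi$ and two further functions $u,\psi$ as
independent, and set
\[
S=\phi\psi,\qquad w=u-kS,\qquad F=4u-w^2-kS^2 .
\]
The Lagrangian $2H'u'+12kH\phi'\psi'+F$ is an equivalent one. Indeed, varying $u$
and $\psi$ gives \eqref{wS}, and the Lagrangian then equals $w^2+kS^2$ up to a
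derivative. Varying $\phi$ and $H$ gives
\[
6(H\psi')'=(w-S)\psi,\qquad u''=6k\phi'\psi'.
\]
The last field equation comes from multiplying $dx$ in \eqref{metric} by an
arbitrary function and varying that function. It says that the conserved energy
vanishes: $2H'u'+12kH\phi'\psi'=F$. There are eight initial values and one
constraint, in agreement with the seven parameters of [1].

The Wronskian $H(\phi\psi'-\psi\phi')=H\phi^2R'$ is constant. So one smooth
horizon makes $R$ constant, as in [3], [4]. From here on $R$ is a constant
parameter, $S=R\phi^2$, and the equations are
\begin{gather}
H''=2-w,\qquad 6(H\phi')'=(w-S)\phi,\qquad 2(Hu')'=F,\label{eq}\\
2H'u'+12kRH\phi'^2=F.\label{con}
\end{gather}
The quantity $H(2H'u'+12kRH\phi'^2-F)$ is a first integral of \eqref{eq}.
Together \eqref{eq} and \eqref{con} give back
\begin{equation}\label{convex}
u''=6kR\phi'^2 .
\end{equation}
(If the second horizon is replaced by an asymptotically flat end, the problem is
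easy. Then $R=0$, $H$ is cubic, and $c\to1$ gives $H=x^2-2Mx^3$. This is explicit
solution 1 of [1], and smoothness at the horizon leaves only Schwarzschild.)

\head{A linear system for the Ricci tensor}
Define
\begin{gather*}
\eta=\phi'/\phi,\qquad Y=\eta^2-\eta'=\phi\,(1/\phi)'',\qquad Z=w'+w\eta,\\
P=4-S-4H'\eta-12H\eta^2,\qquad Q=4-w+2H'\eta,\qquad E=\tfrac13(P+2Q).
\end{gather*}
Then $\phi^2(R^x_x-R/4)=-P/4$, $\phi^2(R^\theta_\theta-R/4)=E/4$ and
$\phi^2(R^x_x-R^t_t)=2HY$. The metric is Einstein exactly when $P\equiv Q\equiv0$.
The equation for $\phi$ and the constraint \eqref{con} read
\begin{equation}\label{L0}
6HY=Q-P,\qquad 2H'Z=wQ+kSP,
\end{equation}
and \eqref{convex} reads $w''=2kSY$. Differentiating the definitions, with
$\eta'=\eta^2-Y$ and $S'=2\eta S$, we obtain
\begin{equation}\label{L1}
P'=4H'Y-2\eta P,\quad Q'=\eta Q-Z-2H'Y,\quad Z'=\eta Z+(2kS-w)Y.
\end{equation}
On a given metric, \eqref{L0} and \eqref{L1} are linear and homogeneous in
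$(P,Q,Y,Z)$. We call any solution of them a {\it mode}. The metric's own
$(P,Q,Y,Z)$ is a mode. So is the first variation of these quantities along a
family of solutions through an Einstein metric.

Write $N=3\eta Q-Z$. Every mode satisfies
\begin{equation}\label{L2}
(H\phi^2P)'=H'\phi^2E,\qquad 6(H^2\phi^2Y)'=H\phi^2N,
\end{equation}
and also
\[
2(HZ)'=2H\eta Z+uE,\qquad 3E'=-2Z+2\eta(Q-P).
\]
Combining the last two with $6(H\eta)'=w-S-6H\eta^2$ gives our main identity,
\begin{equation}\label{key}
\Big[\phi^{-3}H(Z-3\eta E)\Big]'
=\phi^{-3}\Big[\tfrac12(1+k)SE+6H\eta^2(P+Q)\Big].
\end{equation}
Where $HH'\ne0$ we may eliminate $Y$ and $Z$:
\begin{equation}\label{PQ}
\begin{aligned}
P'&=\frac{2H'}{3H}(Q-P)-2\eta P,\\
Q'&=\frac{H'}{3H}(P-Q)-\frac{kS}{2H'}P+\Big(\eta-\frac w{2H'}\Big)Q .
\end{aligned}
\end{equation}

\head{Lemma 1} {\it A nonzero mode that is smooth at a simple horizon has
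$P=Q\ne0$ there.}

Equality follows from \eqref{L0}. Take the horizon to be the left end. Near it
\eqref{PQ} gives
\[
(P^2+2Q^2)'\le-\frac{4H'}{3H}(P-Q)^2+C(P^2+2Q^2).
\]
If $P=Q=0$ at the horizon, Gronwall's inequality makes the mode vanish nearby. It
then vanishes throughout, since \eqref{L1} is a regular system for $(P,Q,Z)$
where $H>0$. \hfill$\square$

\head{Lemma 2} {\it Consider a two-horizon solution with $k<0$, $R>0$, and $w>0$
wherever $H'=0$. Let a mode be smooth on $[x_-,x_+]$. Suppose $(P,Q)\ne(0,0)$ at
$x_\pm$, and at every critical point of $H$ other than a nondegenerate maximum.
Then $PQ>0$ on $[x_-,x_+]$.}

At $x_\pm$ we have $P=Q$. At a critical point $wQ=-kSP$, so $PQ>0$ unless both
vanish. Take a maximal open interval on which $H'\ne0$, and orient $x$ so that
$H'>0$. Its left end is not a nondegenerate maximum, so we may suppose $P,Q>0$
there. The two off-diagonal coefficients in \eqref{PQ} are positive. Hence $P$
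and $Q$ stay positive on the open interval. By \eqref{L2}, $H\phi^2P$ increases,
so $P>0$ at the right end as well. Every nondegenerate maximum is such a right
end, so all points are covered. \hfill$\square$

\head{Proof of cases 1 and 2}
Let $-1\le k<0$. Note that $(Hf')'\le0$ at a maximum of any smooth function $f$
on $[x_-,x_+]$, even when the maximum is at an end point.

We first show that $R>0$. Suppose $R\le0$. At a maximum of $\phi$, $S$ is least
and $w\le S$. So $\min u\le(1+k)\min S\le0$. At a minimum of $u$ we therefore
have $u\le(1+k)S$, that is, $w\le S\le0$. We also have $F\ge0$ there, so
$4u\ge w^2+kS^2\ge0$. It follows that $\min u=0$ and $(1+k)S\equiv0$. Hence
$w-S=u\ge0$ everywhere. But $\int(w-S)\phi\,dx=0$ by \eqref{eq}. Thus $w=S\le0$
and $H''\ge2$, which is impossible for a positive function vanishing at both
ends.

Next, $u\ge0$ at any critical point of $H$ where $w\ge2$. At such a point
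\eqref{con} gives
\[
F=w(4-w)+kS(4-S)\le0 .
\]
Suppose $u<0$, so that $w<-kS\le S$. If $S\ge4$, then $F\ge w(S-w)>0$. If $S<4$,
then $F\ge(S-w)(S+w-4)>0$. Either is a contradiction.

An interior critical point with $w<2$ is a strict local minimum of $H$. It lies
between two interior maxima, where $w\ge2$ and so $u\ge0$. By \eqref{convex}, $u$
is concave. Hence $u\ge0$ and $w=u-kS>0$ at the minimum too. At a horizon with
$H'=0$, \eqref{eq} gives $w=S>0$. So $w>0$ wherever $H'=0$.

Now suppose the metric is not Einstein, and consider its own mode. At a simple
horizon $Q\ne0$ by Lemma 1. Where $H'=0$ we have $Q=2+H''$, which can vanish only
at a nondegenerate interior maximum. So Lemma 2 applies, and $P$, $Q$, $E$ have
one strict sign on $[x_-,x_+]$. The left side of \eqref{key} integrates to zero.
For $k>-1$ the right side does not, and case 1 follows. For $k=-1$ we must have
$\eta\equiv0$. Then $w=S$ is constant and the metric is a product
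$dS_2\times S^2$. Conversely these products have $u=F=0$, so they are solutions.
This is case 2. \hfill$\square$

\head{The approach to a horizon}
The existence proofs need a criterion for a zero of $H$ to be a smooth horizon.

\head{Lemma 3} {\it Given $k$, $R$, $H'(0)\ne0$, $\phi(0)$ and $u(0)$, there is a
unique local solution of \eqref{eq} for which $\phi,u$ are continuous at $x=0$
and $H$, $H\phi'$, $Hu'$ tend to zero there. It is analytic in $x$ and the data,
and satisfies \eqref{con}.}

Write $H=xh$. The problem is equivalent to
\begin{gather*}
h=H'(0)+x\int_0^1(1-y)(2-w)(yx)\,dy,\\
\phi'=\frac1{6h}\int_0^1[(w-S)\phi](yx)\,dy,\qquad
u'=\frac1{2h}\int_0^1F(yx)\,dy .
\end{gather*}
After one more integration this is a contraction for $(\phi,u)$ in the supremum
norm, on a short interval or on a small complex disc. The first integral noted
after \eqref{con} vanishes at $x=0$. \hfill$\square$

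\medskip
Introduce $\tau$ by $dx=Hd\tau$, and put $a=H'$, $p=H\phi'$, $m=Hu'$. The
equations become polynomial:
\begin{equation}\label{tau}
\begin{gathered}
\dot H=aH,\qquad \dot\phi=p,\qquad \dot u=m,\\
\dot a=H(2-w),\qquad \dot p=\tfrac16H(w-S)\phi,\qquad \dot m=\tfrac12HF .
\end{gathered}
\end{equation}
Moreover
\begin{gather}
2am+12kRp^2=HF,\label{con2}\\
6H^2\phi Y=12p^2/\phi+6ap-H(w-S)\phi .\label{Ytau}
\end{gather}
Say that a solution has a {\it simple end} if it exists for all $\tau\ge0$, with
$a\to a_\infty<0$ and $\phi,u=O(1+\tau)$. A simple horizon is an example.

\head{Lemma 4} {\it Let a solution have a simple end. There is $\delta>0$ such
that, uniformly for all nearby complex initial data and parameters $k,R$,
\begin{equation}\label{scat}
\begin{gathered}
H=O(e^{-2\delta\tau}),\qquad \phi,u=O(1+\tau),\\
(a,p,m)=(a_\infty,p_\infty,m_\infty)+O(e^{-\delta\tau}).
\end{gathered}
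\end{equation}
The limits are analytic in the data. A real solution satisfying \eqref{con2},
with $\phi>0$ and $p_\infty=0$, ends at a smooth simple horizon. On the set
$p_\infty=0$ the solutions depend continuously on the data up to and including
the horizon, and analytically along analytic families.}

Take $4\delta=-a_\infty$. The derivatives of $a,p,m$ are $H$ times polynomials of
degree at most four in $\phi,u$. So \eqref{scat} holds for the given solution.
Fix a large $T$ and take a solution close to it on $[0,T]$. As long as $(a,p,m)$
stays within $\delta$ of the given limits, we have
$|H|\le|H(T)|e^{-2\delta(\tau-T)}$, and $\phi,u$ grow at most linearly. The total
change of $(a,p,m)$ after $T$ is then $O(T^4e^{-2\delta T})$. So the condition
persists, and \eqref{scat} follows. The limits are uniform limits of analytic
functions.

If $p_\infty=0$, then $m_\infty=0$ by \eqref{con2}. Thus $x,\phi,u$ converge,
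uniformly on this set, and Lemma 3 applies at the end point. This gives
smoothness and the stated dependence on the data. The limit $\phi_\infty$ is not
zero, since otherwise $\phi\equiv0$ by the uniqueness in Lemma 3.
\hfill$\square$

\medskip
Consider an analytic family of solutions, with parameter $\ve$, through one of
\eqref{sds}, \eqref{nariai}. By Cauchy's estimate the bounds \eqref{scat} also
hold for $\ve$-derivatives. Differentiating \eqref{Ytau} at the Einstein metric
gives
\begin{equation}\label{lim}
\lim_{\tau\to\infty}H^2\,\pa_\ve Y=\frac{a_\infty}{\phi_\infty}\,\pa_\ve p_\infty .
\end{equation}

\head{Proof of case 3 for $b<-\frac12$}
Use Lemma 3 with the data
\begin{equation}\label{data}
H'(0)=2,\qquad \phi(0)=1,\qquad R=s,\qquad w(0)=6-\tfrac12s-\tfrac32q .
\end{equation}
Then $Q(0)=q$. For $q=0$ the metric is Einstein by Lemma 1, and does not depend
on $k$. If $0<s<4$, it is \eqref{sds} started from the black hole horizon, and
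$M^2\Lambda\to0$ as $s\to0$. If $s=4$, it is \eqref{nariai}. If $4<s<12$, it is
\eqref{sds} started from the cosmological horizon. By Lemma 4, for small $q$,
\[
p_\infty=q\,D(s,q,k)
\]
with $D$ analytic. We look for zeros of $D$ with $q\ne0$.

The $q$-derivative at $q=0$ is a mode, smooth at $x=0$, with $P(0)=Q(0)=1$. If
$D(s,0,k)=0$, this mode is smooth at the second horizon as well. To see this,
note that \eqref{PQ} has a regular singular point there, with exponents $0$ and
$-1$. A mode which is not analytic behaves as $(P,Q)\sim A(2,-1)/H$ with
$A\neq0$. Then $H^2Y\to-A/2$, and $D\ne0$ by \eqref{lim}. Consequently, when
$k<0$ and $D(s,0,k)=0$, Lemmas 1 and 2 give $P,Q>0$, and the right side of
\eqref{key} has integral zero. In particular $D(s,0,-\frac12)$ never vanishes.

At $s=4$ the mode obeys
\begin{equation}\label{narmode}
6(H^2Y)'=-HZ,\qquad Z'=(8k-4)Y,
\end{equation}
with $Z(0)=1+k=-24Y(0)$. For $k<0$, $k\neq-1$, the functions $Y$ and $-Z$
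therefore keep their common initial sign, and $|H^2Y|$ increases. By \eqref{lim},
$D(4,0,k)$ has the sign of $1+k$. Hence $D(s,0,-\frac12)>0$ for all $s$.

Fix $k_0<-1$. We claim that for small $s$, $D(s,0,k)\ne0$ for all
$k\in[k_0,-\frac12]$. Suppose it vanishes. Rescale the background to \eqref{sds}
with $\Lambda=3$, so that $S=12/x^2$ and $\eta=-1/x$. Since $P+Q\ge\frac32E$,
identity \eqref{key} gives
\begin{equation}\label{small}
\int x\,(H-H_0)\,E\,dx\le0,\qquad H_0=\tfrac23|1+k_0| .
\end{equation}
Consider separately the two sides of the maximum of $H$, which is at $x=1/(3M)$.
On one side, let $G>0$ be the value of $HP/x^2$ at the point where $H=H_0$. By
\eqref{L2},
\[
\int_{H<H_0}|H'|x^{-2}E\,dx=G,\qquad HP\ge Gx^2\quad\hbox{where }H\ge H_0 .
\]
As $E\ge P/3$, this side contributes to \eqref{small} at least
\[
\frac G6\int_{H>2H_0}x^3dx-GH_0\max_{H\le H_0}\frac{x^3}{|H'|}.
\]
For small $M$ the set $H>2H_0$ contains $[1/(4M),\,2/(5M)]$. So on each side the
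integral is at least a positive constant times $M^{-4}$. Where $H\le H_0$, either
$x$ is bounded and $H'\ge1$, or $x\sim|H'|\sim1/(2M)$. So the maximum is
$O(M^{-2})$. Both contributions are positive for small $M$, contrary to
\eqref{small}. This proves the claim.

We can thus choose $0<s_1<s_2<4$ with $D(s_1,0,k_0)>0>D(s_2,0,k_0)$. For every
small $q\ne0$ there is then an $s\in(s_1,s_2)$ with $D(s,q,k_0)=0$. By Lemma 4
this is a two-horizon solution, close to one of \eqref{sds} up to both horizons.
So $\phi'\ne0$. It is not Einstein, and different $q$ give different solutions,
since $q$ is the value of the invariant $Q$ at the smaller horizon.
\hfill$\square$

\head{Proof of case 3 for $b=\frac14$}
Here $k=\frac72$, and we need a second identity. For the metric's own mode,
\eqref{L1} and $\eta'=\eta^2-Y$ give
\[
N'=4\eta N-6\eta^2Q-(2kS-w+3Q+6H'\eta)Y .
\]
Put $I=H^2\phi^{8/3}[(12H'+40H\eta)Y-N]$. Using \eqref{L2}, we find
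\begin{equation}\label{I}
I'=H^2\phi^{8/3}\,(BY+6\eta^2Q),
\end{equation}
where
\begin{align*}
B&=24+2kS-13w+3Q+54H'\eta+\tfrac{200}3H\eta^2-40HY\\
&=(2k-7)S+\tfrac13(28Q-P-52H\eta^2).
\end{align*}
The second form follows from the definitions of $P,Q$ and from \eqref{L0}.

Keep the data \eqref{data}. At $s=4$, $q=0$ we have $H=1-z^2$ with $z=x-1$. For
$k=\frac72$ the mode with $P=Q=1$ at $x=0$ is
\begin{equation}\label{poly}
P=\frac{1+3z^2}4,\qquad Q=\frac{15z^2-7}8,\qquad Y=-\frac3{16},\qquad Z=-\frac92z .
\end{equation}
For general $k$, \eqref{lim} and \eqref{narmode} give $H^2Y\to-2D$ and
$Z=O(1/H)$ at the second horizon. Integrating the linearization of \eqref{I} then
yields
\[
12D(4,0,k)=(2k-7)\int H^2Y\,dx .
\]
So $D=0$ and $\pa_kD\ne0$ at $(4,0,\frac72)$. Near this point the zero set of $D$
is an analytic graph $k=k(s,q)$, consisting of two-horizon solutions.

Put $\sigma=s-4$ and let $(\sigma,q)\to0$ on the graph. By Lemma 4, $(P,Q,Y)/q$
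tends uniformly to \eqref{poly}. Also $\eta=-\sigma/8+O(\sigma^2+|q|)$, because
for $q=0$ we have $\eta(0)=-\sigma/8$ and $\eta'=\eta^2$. With the weight
$(1-z^2)^2$, the averages of $H$ and of the polynomials $P,Q$ in \eqref{poly} are
$\frac67$, $\frac5{14}$ and $-\frac{17}{28}$. The integral of \eqref{I} vanishes.
Dividing it by $-\frac3{16}q\int H^2dx$, we get
\[
8(k-\tfrac72)(1+o(1))-\tfrac{81}{14}q
+\big(\tfrac{136}7-\tfrac{104}7\big)\frac{\sigma^2}{64}=o(|q|+\sigma^2).
\]
That is,
\[
k(s,q)=\frac72+\frac{81q-\sigma^2}{112}+o(|q|+\sigma^2).
\]
For every small $q>0$ there is therefore a $\sigma$ between $-10\sqrt q$ and
$-8\sqrt q$ with $k=\frac72$ exactly. For it $\eta>0$ throughout. As before, $q$
distinguishes the solutions. \hfill$\square$

\head{Proof of cases 4 and 5}
Let $k>0$. We now start from an interior point $x=0$, with
\[
H=\phi=1,\qquad H'=\phi'=u'=0,\qquad w=w_0,\qquad S=R>0 .
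\]
The solution is even. The constraint \eqref{con} is
\begin{equation}\label{ellipse}
(w_0-2)^2+k(R-2)^2=4(1+k).
\end{equation}
The Nariai point $(w_0,R)=(4,4)$ cuts the part $R>0$ of this ellipse into two
open arcs. Since $6Y(0)=R-w_0$, we have $Y(0)<0$ on the arc $\Gamma_-$ ending at
$(4,0)$, and $Y(0)>0$ on the arc $\Gamma_+$ ending at $(0,0)$. The solutions on
these arcs are not Einstein. Let $[0,x_e)$ be the largest interval on which the
solution exists with $H,\phi>0$. Let $n\le\infty$ be the number of zeros of $Y$
in it.

At a zero of $Y$ we have $P=Q$, $6HY'=N$ and $6H'\eta=w-S-12H\eta^2$. So
\eqref{L0} gives
\begin{equation}\label{zero}
12HH'Y'=-\big[(1+k)S+12H\eta^2\big]Q .
\end{equation}
If $Y'$ vanished too, then $P=Q=Z=0$ there, and the metric would be Einstein.
Thus all zeros are simple, and each set $\{n>i\}$ is open.

\head{Lemma 5} {\it If $n<\infty$, then $x_e<\infty$ and one of the following
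holds:}

(A) {\it $H(x_e)>0$ and $\phi$ has a simple zero at $x_e$;}

(B) {\it the end is simple and $p_\infty>0$;}

(C) {\it $x_e$ is a smooth simple horizon.}

\smallskip
We have $4u(0)=w_0^2+kR^2>0$. By \eqref{convex}, $u$ is convex and strictly
increasing. Since $\int_0^xF=2Hu'\ge0$,
\[
\int_0^x\big[(w-2)^2+k(S-2)^2\big]\le4(1+k)x .
\]
If $x_e=\infty$, this contradicts the at least linear growth of $u=w+kS$. So
$x_e<\infty$ and $w,S,\phi\in L^2(0,x_e)$. By \eqref{eq}, $H,a,p,m$ have finite
limits at $x_e$. If $H(x_e)>0$, the solution continues, so $\phi(x_e)=0$. The
zero is simple because $\phi$ solves a regular linear equation. If $H(x_e)=0$ and
$a(x_e)<0$, the end is simple and $p_\infty\ge0$. Lemma 4 then gives (B) or (C).

It remains to exclude $H(x_e)=H'(x_e)=0$. Put $\xi=x_e-x$. Near $x_e$ the sign of
$Y$ is fixed, hence so are the signs of $w''$ and $(1/\phi)''$. Thus $w$ and
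$\phi$ are eventually monotone. Also $\lim w\le2$, since $H>0$.

Suppose $S$ is bounded. As $u>0$, both $w$ and $u$ are then bounded, and
$H=O(\xi^2)$. The functions $\phi'=p/H$ and $u'=m/H$ are integrable, so the
limits of $p,m,p',m'$ all vanish. Thus $(w-S)\phi\to0$ and $F\to0$. With
$\lim w\le2$ this forces $w,S\to0$, contrary to $u\ge u(0)>0$.

Suppose instead that $S$ increases to infinity. Put $\Theta=H'+6H\eta$. Near
$x_e$,
\begin{align*}
\Theta'&=2-S-\frac{(\Theta-H')^2}{6H}\le-\frac S2,\\
(H^{-2/3}\Theta)'&=H^{-2/3}\Big[2-S-\frac{(\Theta+H')^2}{6H}\Big]<0 .
\end{align*}
Since $\Theta\ge H'\to0$, the first line gives $\Theta\ge S\xi/2>0$. Then
$(H\phi^6)'=\phi^6\Theta>0$, so $S\ge C^{-1}H^{-1/3}$. The second line gives
$\Theta\le CH^{2/3}$. Together these yield $\xi\le2C^2H$, contrary to
$H'(x_e)=0$. \hfill$\square$

\head{Lemma 6} {\it Let $n<\infty$ at a point of $\Gamma_\pm$. In cases {\rm(A)}
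and {\rm(B)}, $n$ is constant near that point. In case {\rm(C)}, its nearby
values are $n$ or $n+1$.}

Only zeros near the end need attention. In case (A),
$\phi^2Y=2\phi'^2-\phi\phi''$ is positive near $x_e$, for nearby solutions as
well. In case (B), \eqref{scat} and \eqref{Ytau} give $Y<0$ for large $\tau$,
uniformly for nearby solutions.

In case (C) let $\phi_*,u_*,Q_*$ be the horizon values. By Lemma 1, $Q_*\ne0$.
Take $T$ large, and then take the data close. For $\tau\ge T$, $p$ is small, and
\eqref{scat} gives
\begin{equation}\label{drift}
(\phi,u)(\tau)=(\phi,u)(T)+(\tau-T)\,(p,m)(\tau)+O(e^{-\delta T}).
\end{equation}
Consider a zero of $Y$ with $\tau\ge T$ and $\phi>0$. By \eqref{Ytau},
\[
6p\,(a\phi+2p)=H(w-S)\phi^2 .
\]
Here $|a\phi+2p|\ge|a|\phi/2$. This is clear if $p\le0$. If $p>0$, it holds
because \eqref{drift} gives $\phi\ge\phi_*/2$. Hence
$|p|\le CH|w-S|\phi=O(e^{-\delta\tau})$, and \eqref{con2} gives
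$m=O(e^{-\delta\tau})$. By \eqref{drift}, $(\phi,u)$ is close to $(\phi_*,u_*)$.
Then $\eta=p/(H\phi)$ is bounded, and
\[
Q=E=4-\tfrac13(2w+S)-4H\eta^2
\]
is close to $Q_*$. By \eqref{zero}, $Y'$ has the same sign at all such zeros. So
there is at most one. \hfill$\square$

\medskip
Suppose one of the arcs contains a point with $n\le i$ and a point with $n>i$.
The open set $\{n>i\}$ then has a boundary point in the arc. By Lemma 6 this
point is of type (C), with $n=i$. By evenness it is a two-horizon solution on
$[-x_e,x_e]$, on which $Y$ has $2i$ interior zeros. It is now enough to estimate
$n$ in four places.

(i) {\it Near $(4,0)$ we have $n=0$.} At the limit point $R=0$, $w\equiv4$,
$H=1-x^2$ and $6(H\phi')'=4\phi$. This is a Legendre equation, so $\phi$ grows at
most logarithmically at $x=1$. Also $p$ increases. The end is therefore of type
(B). Here $Q=2H'\eta$, so \eqref{zero} gives $Y'=-2\eta^3<0$ at any zero of $Y$.
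As $Y(0)<0$, there is no zero. The argument for (B) in Lemma 6 extends this to
small $R>0$.

(ii) {\it If $b>b_j$, then $n\ge j$ near $(4,4)$.} As the data tend to $(4,4)$,
the mode divided by $Y(0)$ converges, on compact subsets of $[0,1)$, to a mode of
\eqref{nariai} with $Y(0)=1$ and $Y'(0)=0$. By \eqref{narmode} the limit obeys
\begin{equation}\label{geg}
(H^3Y')'+(8b-2)H^2Y=0,\qquad H=1-x^2 .
\end{equation}
For $b=b_j$ a solution is the Gegenbauer polynomial $Y_0=C^{5/2}_{2j-2}$, whose
zeros cut $(0,1)$ into $j$ intervals. For $b>b_j$,
\[
\big[H^3(Y'Y_0-YY_0')\big]'=-8(b-b_j)H^2YY_0 ,
\]
and Sturm's argument puts a zero of $Y$ in each interval. (On the last one,
$YY_0>0$ would give $(Y/Y_0)'\le-C^{-1}H^{-3}$ near $x=1$, which is impossible.)
These $j$ sign changes persist for nearby data.

Statements (i) and (ii), on $\Gamma_-$, give solutions with $n=0,\dots,j-1$. For
$n=0$ the function $1/\phi$ is even and strictly concave, so $x=0$ is a throat.
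This proves case 5.

(iii) {\it If $b<\frac14$, then $n=0$ on $\Gamma_+$ near $(4,4)$.} Use
$\ve=Y(0)>0$ as the parameter on \eqref{ellipse}. In \eqref{geg}, $Y$ and $H^3Y'$
are now positive and increasing for $x>0$. So $\lim H^2Y>0$, and \eqref{lim}
gives $p_1=\pa_\ve p_\infty|_{\ve=0}<0$. Both $p$ and $w-S$ vanish identically at
$\ve=0$. Hence \eqref{scat} and Cauchy's estimate give, uniformly in $\tau$,
\[
p=\ve\big(p_1+O(\ve)+O(e^{-\delta\tau})\big),\qquad
H(w-S)\phi=O(\ve e^{-\delta\tau}).
\]
By \eqref{Ytau}, $Y>0$ for $\tau\ge T$ as long as $\phi>0$, with $T$ independent
of small $\ve$. On $[0,T]$ we have $Y>0$ by the convergence in (ii).

(iv) {\it At the point $(2-2\sqrt{1+k},\,2)$ of $\Gamma_+$ we have $n\ge1$.}
Suppose $Y>0$ throughout. Initially $H''>0$ and $P=2$. As long as $H'>0$, we have
$(\phi^2P)'=4H'\phi^2Y>0$. At an end of type (A), $\phi^2P\to-12H\phi'^2<0$. At
the other ends $H\to0$. So $H'$ has a first zero in $(0,x_e)$. There $w\ge2$,
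$P>0$ and $wQ=-kSP<0$. Hence $6HY=Q-P<0$, a contradiction.

Statements (iii) and (iv), on $\Gamma_+$, give a two-horizon solution with $Y>0$.
Then $1/\phi$ is even and strictly convex, so $\phi$ decreases in $|x|$. This
proves case 4 and completes the Theorem. \hfill$\square$

\head{Proof of the corollaries}
In Corollary 1 the trace of the field equations is
$6\beta\,\Box R=\gamma(R-4\Lambda)$, where $\Box R=\phi^{-4}(H\phi^2R')'$.
Evaluating it at a maximum and at a minimum of $R$ gives $R=4\Lambda$. The field
equations are then (3.1)--(3.3) of [6], with $\Omega=\phi$ and $\mathcal H=-H$. In
our notation they are $w''=2kSY$ and \eqref{L0}, with
\[
k=-\frac{3(\gamma+8\beta\Lambda)}{8\alpha\Lambda}\ne0 .
\]
The solutions of cases 2--5 have $R>0$, so they can be rescaled to $R=4\Lambda$.
Thus uniqueness holds exactly when $-1<k<0$, which is the stated inequality.

For Corollary 2, replace $-dt^2$ by $dt^2$ in \eqref{metric}. The equations do
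not change. In cases 4 and 5, $|H'|$ has the same nonzero value at both horizons.
Giving $t$ the period $4\pi/|H'(x_e)|$ closes the $(t,x)$ surface to a smooth
sphere. The metrics are distinguished by the number of zeros of $R^x_x-R^t_t$.
\hfill$\square$

\medskip
Two questions remain. The examples of cases 4 and 5 do not have monotone area
radius, so uniqueness within the smaller class $\phi'\ne0$ may persist for some
$b>-\frac13$. We also have not decided whether Corollary 2 holds at $b=\frac14$.

\vfill\eject
\centerline{\underline{References}}

\begin{itemize}
\item[{[1]}] P. Federbush, ``On Schwarzschild-Like Solutions in
Curvature-Quadratic Gravity'', arXiv preprint, February 2000.
\item[{[2]}] P.D. Mannheim and D. Kazanas, ``Exact Vacuum Solution to Conformal
Weyl Gravity and Galactic Rotation Curves'', {\it Astrophys. J.} {\bf 342} 635
(1989).
\item[{[3]}] W. Nelson, ``Static Solutions for Fourth Order Gravity'',
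{\it Phys. Rev. D} {\bf 82} 104026 (2010), arXiv:1010.3986.
\item[{[4]}] H. L\"u, A. Perkins, C.N. Pope and K.S. Stelle, ``Black Holes in
Higher Derivative Gravity'', {\it Phys. Rev. Lett.} {\bf 114} 171601 (2015);
``Spherically Symmetric Solutions in Higher-Derivative Gravity'',
{\it Phys. Rev. D} {\bf 92} 124019 (2015), arXiv:1508.00010, Appendix C.
\item[{[5]}] K. Goldstein and V. Jejjala, ``A Computer Assisted Existence Proof
for a Non-Schwarzschild Black Hole in Einstein--Weyl Gravity'',
arXiv:2609.21797.
\item[{[6]}] R. \v Svarc, J. Podolsk\'y, V. Pravda and A. Pravdov\'a, ``Exact
Black Holes in Quadratic Gravity with Any Cosmological Constant'',
{\it Phys. Rev. Lett.} {\bf 121} 231104 (2018), arXiv:1806.09516. Equation
numbers refer to the arXiv version.
\item[{[7]}] V. Pravda, A. Pravdov\'a, J. Podolsk\'y and R. \v Svarc, ``Black
Holes and Other Spherical Solutions in Quadratic Gravity with a Cosmological
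Constant'', {\it Phys. Rev. D} {\bf 103} 064049 (2021), arXiv:2012.08551.
\item[{[8]}] G. Turner, V. Pravda and A. Pravdov\'a, ``On Vacuum and Charged
Asymptotically (A)dS Black Holes in Quadratic Gravity'', arXiv:2511.09547.
\item[{[9]}] M.J. Gursky and J.A. Viaclovsky, ``Rigidity and Stability of
Einstein Metrics for Quadratic Curvature Functionals'',
{\it J. Reine Angew. Math.} {\bf 700} 37 (2015), arXiv:1105.4648.
\item[{[10]}] M.J. Gursky and J.A. Viaclovsky, ``Critical Metrics on Connected
Sums of Einstein Four-Manifolds'', {\it Adv. Math.} {\bf 292} 210 (2016),
arXiv:1303.0827.
\item[{[11]}] H. L\"u, A. Perkins, C.N. Pope and K.S. Stelle, ``Lichnerowicz
Modes and Black Hole Families in Ricci Quadratic Gravity'', {\it Phys. Rev. D}
{\bf 96} 046006 (2017), arXiv:1704.05493.
\item[{[12]}] R. Brito, V. Cardoso and P. Pani, ``Massive Spin-2 Fields on Black
Hole Spacetimes: Instability of the Schwarzschild and Kerr Solutions and Bounds
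on the Graviton Mass'', {\it Phys. Rev. D} {\bf 88} 023514 (2013),
arXiv:1304.6725.
\item[{[13]}] C. B\"ohm, ``Inhomogeneous Einstein Metrics on Low-Dimensional
Spheres and Other Low-Dimensional Spaces'', {\it Invent. Math.} {\bf 134} 145
(1998).
\end{itemize}

\end{document}
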